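\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{Free actions on products of lens spaces and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Fix an odd prime $p$. Our main result is as follows.

\begin{theorem} \label{theorem:main}
For all $j, n \geqslant 1$, the group $(\Z/p)^r$ with
\[ r = j + n + \lceil jn/2 \rceil \]
acts freely and smoothly on a product of $j$ lens spaces, each with fundamental group $\Z/p$, and $n$ spheres. The action is trivial on the fundamental group and on cohomology.
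\end{theorem}

On any one of these factors $(\Z/p)^2$ has no free action, so products of actions on the factors only reach rank $j+n$. The smallest of our examples is a free action of $(\Z/3)^3$ on $L^5 \times S^7$. Theorem \ref{theorem:main} has the right order of growth, even among all spherical space forms and all free actions.

\begin{corollary} \label{corollary:quadratic}
For $k \geqslant 2$, let $R_p(k)$ be the largest $r$ such that $(\Z/p)^r$ acts freely on some product of $k$ spherical space forms. Then there is a constant $c_p$ such that
\[ k + \frac{k^2-1}{8} \leqslant R_p(k) \leqslant c_p k^2. \]
\end{corollary}

A free action on a three-dimensional space form is conjugate to a linear one. For period three this was shown by Maher and Rubinstein \cite{mr} for the sphere and by Maher \cite{maher} for lens spaces, and the general case is due to Perelman, see \cite{mt}. For products, the first question is whether the rank of a group acting freely is at most the number of factors. For products of spheres this is the rank conjecture. It is known at odd primes when the dimensions are equal \cite{ab}, and when the prime is large compared with the dimensions \cite{hanke}, and VandeBogert \cite{vdb} has recently proved it at the prime $2$. Allday \cite{allday} conjectured the same bound for products of lens spaces with fundamental group $\Z/p$, and Yal\c{c}{\i}n proved it for equal dimensions. Singh \cite{singh} surveys the problem for products of space forms. At the prime $2$ the bound fails for $\mathbb{RP}^3 = SO(3)$, because the quaternion group acts freely on $S^3$; compare \cite{cusick}. Odd primes have no such exceptional factor. Theorem \ref{theorem:main} shows that the common generalisation of the two conjectures is nevertheless false at every odd prime, and that no linear bound can replace it.

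We also identify the correct bound in many cases. Let $d(j,n)$ be the largest $d$ for which there is an alternating bilinear map $\F_p^d \times \F_p^d \to \F_p^j$ that vanishes on no subspace of dimension $n+1$. Call a product $L_1 \times \cdots \times L_j \times S_1 \times \cdots \times S_n$ of lens spaces and spheres {\bf spaced} if the dimension of each $S_i$ is more than twice the total dimension of the factors before it.

\begin{theorem} \label{theorem:sharp}
Let $j, n \geqslant 1$, and consider free actions of $(\Z/p)^r$ which are trivial on the fundamental group.
\begin{enumerate}
\item The largest $r$ which occurs for spaced products of $j$ lens spaces and $n$ spheres is $j + d(j,n)$. For $j = 1$ this is $2n+1$.
\item The largest $r$ which occurs for products of $j$ lens spaces and one sphere, of any dimensions, is $3$ if $j = 1$, and $2j$ if $j \geqslant 2$.
\end{enumerate}
\end{theorem}

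The construction has a simply connected version. By Allday and Halperin \cite{ah}, a torus acting almost freely on a simply connected, rationally elliptic closed manifold has rank at most $\dim \pi_{\rm odd} \otimes \mathbb{Q} - \dim \pi_{\rm even} \otimes \mathbb{Q}$. This number is $1$ for the manifolds below, so that inequality has no analogue for $(\Z/p)^r$.

\begin{corollary} \label{corollary:elliptic}
For every $r$, the group $(\Z/p)^r$ acts freely and smoothly on a product of $r$ complex projective spaces and a single odd-dimensional sphere.
\end{corollary}

\begin{remark}
We do not settle the rank conjecture at odd primes, nor Allday's conjecture. These are the cases $j = 0$ and $n = 0$, where the extra term in Theorem \ref{theorem:main} vanishes. If the rank conjecture is true, the word ``spaced'' can be deleted from Theorem \ref{theorem:sharp}, see Remark \ref{remark:conjecture}.
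\end{remark}

\subsection{Acknowledgements}

The tools used here are due to others. The counting argument for alternating maps is Ol'shanskii's \cite{olshanskii}. Removing isotropy one sphere at a time is the method of Adem and Smith \cite{as}. Its smooth form, based on a theorem of L\"uck and Oliver \cite{lo}, is due to \"Unl\"u and Yal\c{c}{\i}n \cite{uy}. Our Lemma \ref{lemma:sphere} is their step, with the added control needed to make a quotient into a product. The action on the universal cover in Section \ref{section:special} is that of Adem, Davis and \"Unl\"u \cite{adu}. The dimension count in Section \ref{section:upper} adapts an argument of Heller \cite{heller}. Lemma \ref{lemma:vw} has been announced by VandeBogert and Walker \cite[Section 1]{vdb}.

\subsection{Outline}

Suppose that $G = (\Z/p)^r$ acts freely on a product $X$ of $j$ lens spaces and $n$ spheres, and acts trivially on $\pi_1(X)$. Then $P = \pi_1(X/G)$ is a central extension of $G$ by $(\Z/p)^j$, and it acts freely on a product of $j+n$ spheres. This limits the rank of the abelian subgroups of $P$. However, $r$ is governed by the number of generators of $P$, which can be far larger.

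To build examples we begin with such a group $P$. It acts linearly on a product of $j$ spheres, and the quotient by the central $(\Z/p)^j$ is a product of lens spaces. The stabilisers have rank at most $n$, and we remove them with $n$ further spheres. We arrange that the central subgroup acts trivially on the new factors, so the quotient is still a product.

For the upper bound we use the commutator map of $P$. A large subspace on which commutators and $p$-th powers vanish is a subgroup of $G$ for which all the cohomology of the lens spaces extends to the quotient. For this subgroup the lens spaces contribute nothing to freeness, and its rank is at most $n$.

\section{The main argument.}

\subsection{Preliminaries.}

\begin{convention}
Spheres and space forms have dimension at least two. A lens space is a quotient of a sphere by a free linear action of $\Z/p$. We write $L^{2m-1}$ for the quotient of $S^{2m-1} \subset \mathbb{C}^m$ by the $p$-th roots of unity. The unit sphere, or sphere bundle, of $W$ is written $S(W)$. Cohomology has coefficients in $\F_p$ unless we say otherwise.
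\end{convention}

\begin{definition} {\bf Isotropic subspaces.}

Let $\omega : V \times V \to C$ be an alternating bilinear map of $\F_p$-vector spaces. A subspace $U \subset V$ is {\bf isotropic} if $\omega(U,U) = 0$.
\end{definition}

\begin{lemma} \label{lemma:forms}
We have $n + \lceil jn/2 \rceil \leqslant d(j,n) \leqslant n + jn$. Furthermore $d(1,n) = 2n$, and $d(j,1) = j$ for $j \geqslant 2$.
\end{lemma}

\begin{proof}
A maximal isotropic subspace $U$ is equal to $\{ v : \omega(v,U) = 0 \}$, which has codimension at most $j \dim U$. This gives the upper bound.

For the lower bound put $d = n + \lceil jn/2 \rceil$, and choose $\omega$ uniformly at random. A given subspace of dimension $n+1$ is isotropic with probability $p^{-jn(n+1)/2}$. The number of these subspaces is at most
\[ p^{(n+1)(d-n-1)} \prod_{i \geqslant 1} (1 - p^{-i})^{-1} \leqslant 2 p^{(n+1)(d-n-1)}. \]
As $d - n - 1 - jn/2 \leqslant -1/2$, the expected number which are isotropic is at most $2p^{-(n+1)/2} < 1$. So some $\omega$ has none.

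A symplectic form shows that $d(1,n) \geqslant 2n$. On the field with $p^j$ elements, $\omega(x,y) = x^p y - x y^p$ is zero only when $x$ and $y$ are linearly dependent over $\F_p$, so $d(j,1) \geqslant j$.

Finally, suppose that $j \geqslant 2$, that $\dim C = j$ and $\dim V = j+1$, and that there is no isotropic plane. For $v \neq 0$ the map $\omega(v, \cdot)$ has one-dimensional kernel, so it is onto $C$. Hence $\lambda \circ \omega$ is nondegenerate for every nonzero $\lambda \in C^*$. In particular $j+1$ is even. The Pfaffian of $\lambda \circ \omega$ is then a form of degree $(j+1)/2 < j$ in $j$ variables with no nontrivial zero, which contradicts Chevalley's theorem.
\end{proof}

\begin{definition} {\bf The group of an alternating map.} \label{definition:group}

Let $A = (\Z/p^2)^j$, let $C = pA \cong \F_p^j$, and let $\omega : V \times V \to C$ be alternating, where $V = \F_p^d$. The group $P_\omega$ is the set $V \times A$ with product
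\[ (v,a)(v',a') = \bigl(v + v',\ a + a' + \tfrac{1}{2} \omega(v,v')\bigr). \]
\end{definition}

The subgroup $A$ is central, and the commutator of $(v,a)$ and $(v',a')$ is $\omega(v,v')$. We have $P_\omega / A \cong V$ and $P_\omega / C \cong (\Z/p)^{d+j}$.

We quote two results.

\begin{theorem}[L\"uck and Oliver {\cite[Section 2]{lo}}] \label{theorem:lo}
Let $P$ be a finite group and $J$ a finite $P$-CW complex. Let $\mathcal{F}$ be a family of subgroups, closed under conjugation and passing to subgroups, which contains the stabilisers of $J$. Suppose that each $H \in \mathcal{F}$ is given a complex representation $U_H$, and that their isomorphism classes are compatible with restriction and conjugation. Then there are an integer $m \geqslant 1$ and a complex $P$-vector bundle over $J$ whose fibre at each point $x$ is isomorphic to $U_{P_x}^{\oplus m}$ as a representation of $P_x$.
\end{theorem}

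\begin{theorem}[Thompson {\cite[Satz III.12.3]{huppert}}] \label{theorem:thompson}
Let $p$ be odd. If every abelian normal subgroup of a finite $p$-group can be generated by $\rho$ elements, then the group can be generated by $\rho(\rho+1)/2$ elements.
\end{theorem}

\subsection{The main argument.}

We deduce the results from three lemmas, which are proved in Sections \ref{section:sphere} and \ref{section:upper}:

\begin{itemize}
\item[\ref{lemma:sphere}:] One more sphere lowers the rank of the stabilisers, and a subgroup which already acts freely can be made to act trivially on that sphere.
\item[\ref{lemma:split}:] If the product is spaced, or if $n = 1$, then a subgroup of $G$ over which the extension is a direct product has rank at most $n$.
\item[\ref{lemma:vw}:] If $(\Z/p)^\rho$ acts freely on a product of $k$ spheres, then $p^\rho \leqslant 2^{(p-1)k}$.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:sharp}]
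We first construct an action of rank $j + d$, where $d = d(j,n)$. Choose $\omega$ on $V = \F_p^d$ with no isotropic subspace of dimension $n+1$, and let $P = P_\omega$. Let $\chi_1, \ldots, \chi_j$ be the coordinate characters of $A$, each of order $p^2$, and let $W_i$ be the unitary representation of $P$ induced from $\chi_i$. As $A$ is central, it acts on $W_i$ by the scalar $\chi_i$. Therefore $A$ acts freely on
\[ M_0 = S(W_1) \times \cdots \times S(W_j), \]
and $M_0/C$ is a product of $j$ copies of $L^{2p^d-1}$.

A stabiliser in $M_0$ meets $A$ trivially, so it embeds in $V$. It is then elementary abelian, and its image is isotropic, so its rank is at most $n$. Apply Lemma \ref{lemma:sphere} with $s = n, n-1, \ldots, 1$ in turn. We obtain a smooth free action of $P$ on $M_0 \times S_1 \times \cdots \times S_n$, in which $A$ moves only the first factor. So $G = P/C \cong (\Z/p)^{j+d}$ acts freely and smoothly on
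\[ X = (M_0/C) \times S_1 \times \cdots \times S_n. \]
Each sphere may be taken as large as we wish, so we may assume that $X$ is spaced.

An element of $G$ acts on $M_0/C$ by unitary maps, and hence by a map isotopic to the identity. So it acts trivially on $\pi_1(X)$ and on the cohomology of $M_0/C$. At each later stage it acts by an orientation preserving bundle map. Such a map changes the class of $S_i$ by a class pulled back from the base, and this is zero for reasons of degree. By induction $G$ acts trivially on the cohomology of $X$, with coefficients in $\Z$ or in $\F_p$. Theorem \ref{theorem:main} now follows from Lemma \ref{lemma:forms}, on passing to a subgroup of $G$.

Conversely, let $G = (\Z/p)^r$ act freely on a product $X$ of $j$ lens spaces and $n$ spheres, and trivially on $C = \pi_1(X) \cong \F_p^j$. Assume that $X$ is spaced or that $n = 1$. The group $\pi_1(X/G)$ is a central extension of $G$ by $C$. Commutators give an alternating bilinear map $\omega : G \times G \to C$. Since $p$ is odd, $p$-th powers give a linear map $G \to C$, and its kernel $V$ has dimension at least $r - j$.

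If $H \subset V$ is isotropic, its preimage $\pi_1(X/H)$ is abelian of exponent $p$, and so is $C \times H$. By Lemma \ref{lemma:split}, $\dim H \leqslant n$. Hence $\dim V \leqslant d(j,n)$, and $r \leqslant j + d(j,n)$. The explicit values in Theorem \ref{theorem:sharp} come from Lemma \ref{lemma:forms}.
\end{proof}

\begin{remark} \label{remark:conjecture}
The group $C \times H$ above acts freely on a product of $j + n$ spheres. So the rank conjecture would give $\dim H \leqslant n$ with no condition on the dimensions.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corollary:quadratic}]
The lower bound is Theorem \ref{theorem:main} with $j = \lceil k/2 \rceil$ and $n = \lfloor k/2 \rfloor$. Now let $G = (\Z/p)^r$ act freely on a product $X$ of $k$ space forms. The group $\pi_1(X/G)$ is finite, and a Sylow $p$-subgroup $P$ of it maps onto $G$. As $P$ acts freely on a product of $k$ spheres, Lemma \ref{lemma:vw} shows that its abelian subgroups need at most $\rho = \lfloor (p-1)k / \log_2 p \rfloor$ generators. By Theorem \ref{theorem:thompson}, $r \leqslant \rho(\rho+1)/2$.
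\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:elliptic}]
Take $j = d = r$ and $\omega(x,y) = x^p y - x y^p$, which has no isotropic plane, and define $W_i$ as above. The group $V = P_\omega/A \cong (\Z/p)^r$ acts on the product of the projective spaces of the $W_i$. If $v$ and $v'$ fix a common point, then $\omega(v,v')$ fixes a nonzero vector in every $W_i$, and so is zero. So the stabilisers have rank at most one. Now apply Lemma \ref{lemma:sphere} to $V$ and its trivial subgroup, with $s = 1$.
\end{proof}

\section{A special case.} \label{section:special}

For one lens space and one sphere the action can be written down directly, in low dimensions.

\begin{lemma}
The group $(\Z/p)^3$ acts freely and smoothly on $L^{2p-1} \times S^{4p-5}$.
\end{lemma}

\begin{proof}
Let $\zeta = e^{2\pi i/p}$. Let $P \subset U(p)$ be generated by the cyclic permutation matrix, the matrix ${\rm diag}(1, \zeta, \ldots, \zeta^{p-1})$, and a scalar of order $p^2$. This is the group of Definition \ref{definition:group} for a symplectic form on $\F_p^2$. The subgroup $C$ consists of the scalars of order dividing $p$, and $P/C \cong (\Z/p)^3$. Every non-scalar element of $P$ has trace zero.

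Let $\tau$ be the $P$-vector bundle over $S^{2p-1}$ whose fibre at $x$ is the complex orthogonal complement $x^\perp$. Suppose that $g \neq 1$ fixes $x$. Then $g$ is not a scalar, while $g^p$ is a scalar which fixes $x$, so $g^p = 1$. As the trace is zero, each $p$-th root of unity is an eigenvalue of $g$ exactly once. So $g$ fixes no nonzero vector of $x^\perp$, and $P$ acts freely on $S(\tau \oplus \tau)$.

The quotient by $C$ is the sphere bundle of $\bar\tau \oplus \bar\tau$ over $L^{2p-1}$, where $\bar\tau = \tau/C$. Let $\lambda$ be the line bundle over $L^{2p-1}$ given by the scalar character of $C$. Then $\bar\tau \oplus 1 \cong \lambda^{\oplus p}$. In $K$-theory put $\sigma = \lambda - 1$. We have $\sigma^p = 0$, since the base has dimension less than $2p$. Expanding $(1+\sigma)^p = 1$ shows that $p\sigma$ times a unit is zero, so $p\sigma = 0$. Therefore $\bar\tau$ is stably trivial. The real rank of $\bar\tau \oplus \bar\tau$ exceeds the dimension of the base, so this bundle is trivial, and the quotient is $L^{2p-1} \times S^{4p-5}$.
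\end{proof}

\section{One more sphere lowers the rank of the stabilisers.} \label{section:sphere}

\begin{lemma} \label{lemma:sphere}
Let a finite group $P$ act smoothly on a closed connected manifold $M$. Suppose that every stabiliser is an elementary abelian $p$-group of rank at most $s$, where $s \geqslant 1$, and that a subgroup $A \subset P$ acts freely. Then for arbitrarily large $N$ there is a smooth action of $P$ on $M \times S^{2N-1}$ with the following properties.
\begin{enumerate}
\item It covers the action on $M$, and is unitary on the fibres.
\item Every stabiliser is an elementary abelian $p$-group of rank at most $s-1$.
\item Each $a \in A$ acts by $a(x,v) = (ax,v)$.
\end{enumerate}
\end{lemma}

We construct a bundle over a highly connected space containing $M$. This forces its rational Chern classes to vanish on $M/A$, which gives the third property.

\begin{proof}
Let $\mathcal{F}$ be the family of elementary abelian $p$-subgroups of $P$ of rank at most $s$. For $H \in \mathcal{F}$, take $p^s/|H|$ copies of the regular representation and remove one trivial summand, and call the result $U_H$. Its character is $p^s - 1$ at the identity and $-1$ elsewhere. So the $U_H$ are compatible with restriction and conjugation. If $H$ has rank $s$, then $U_H$ has no nonzero invariant vector.

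Triangulate $M$ equivariantly, and let $J$ be the join of $\dim M + 2$ copies of $M$, with the diagonal action. This is a finite $P$-complex, and it is at least $(\dim M)$-connected. Its stabilisers are intersections of stabilisers of $M$. They therefore lie in $\mathcal{F}$, and $A$ acts freely on $J$. Let $E$ be the bundle over $J$ given by Theorem \ref{theorem:lo}, and regard $M$ as the first copy in the join.

The quotient $E/A$ is a vector bundle over $J/A$. For $0 < i \leqslant \dim M$ we have
\[ H^i(J/A; \mathbb{Q}) = H^i(J; \mathbb{Q})^A = 0. \]
So the Chern character of the restriction of $E/A$ to $M/A$ is concentrated in degree zero, and its class in reduced $K$-theory has finite order. Let $l$ be a multiple of this order, large enough that $F = (E|_M)^{\oplus l}$ has rank $N \geqslant \dim M$. Then $F/A$ is stably trivial over $M/A$, and hence trivial.

Give $F$ a smooth structure for which the action is smooth, and an invariant Hermitian metric. A smooth unitary trivialisation of $F/A$ pulls back to an identification of $S(F)$ with $M \times S^{2N-1}$, which has the first and third properties.

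The stabiliser of a unit vector in the fibre over $x$ is a subgroup of $P_x$. If it had rank $s$, it would equal $P_x$, and $U_{P_x}$ would have a nonzero invariant vector. This is impossible, so the second property holds.
\end{proof}

\section{Upper bounds for the rank.} \label{section:upper}

\subsection{Split subgroups have rank at most $n$.}

\begin{lemma} \label{lemma:split}
Let $H = (\Z/p)^h$ act freely on $X = X_0 \times S_1 \times \cdots \times S_n$, where $X_0$ is a product of lens spaces. Suppose that $\pi_1(X/H) = \pi_1(X) \times H$. If $n = 1$, or if $X$ is spaced, then $h \leqslant n$.
\end{lemma}

\begin{proof}
We work in the derived category of $\F_p[H]$-modules. For a complex $K$ write $\mathbb{H}^t(K) = {\rm Hom}(\F_p[-t], K)$ for the cohomology of $H$ with coefficients in $K$. From now on let $K$ be the singular cochain complex of $X$. Then $\mathbb{H}^*(K) = H^*(X/H)$, which is finite-dimensional because the action is free. Put
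\[ \beta(t) = \dim H^t(H) = \binom{t+h-1}{h-1}. \]

The ring $H^*(X_0) \subset H^*(X)$ is generated by classes of degree one and their Bocksteins. By the hypothesis on $\pi_1$, these extend to $X/H$. Choose a homogeneous basis of $H^*(X_0)$, with degrees $a_1, \ldots, a_b$, and extend each element to $X/H$. This gives a morphism
\[ R = \bigoplus_{u=1}^b \F_p[-a_u] \longrightarrow K, \]
which on cohomology is the inclusion of $H^*(X_0)$ in $H^*(X)$. Let $m_i = \dim S_i$.

\medskip
\noindent {\bf Case 1.} {\it There is one sphere.}

Let $Q$ be the cone of $R \to K$. Its cohomology has a basis in the degrees $a_u + m_1$. Every composition factor of this cohomology is the trivial module, since $H$ is a $p$-group. So
\[ \dim \mathbb{H}^t(Q) \leqslant \sum_u \beta(t - a_u - m_1). \]
For large $t$ we have $\mathbb{H}^t(K) = \mathbb{H}^{t+1}(K) = 0$. Then $\mathbb{H}^t(Q) \cong \mathbb{H}^{t+1}(R)$, which has dimension $\sum_u \beta(t + 1 - a_u)$. If $h \geqslant 2$, the function $\beta$ is strictly increasing, and we have a contradiction.

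\medskip
\noindent {\bf Case 2.} {\it The product is spaced.}

Let $X_i = X_0 \times S_1 \times \cdots \times S_i$, let $D_i = \dim X_i$, and let $K_i$ be the truncation $\tau_{\leqslant D_i} K$. By the spacing, $K_i$ has cohomology $H^*(X_i)$. We have $K_n \cong K$. The morphism $R \to K$ factors through $K_0$, and gives an isomorphism $R \cong K_0$.

\begin{claim}
There is an exact triangle $K_{i-1} \to K_i \to K_{i-1}[-m_i]$.
\end{claim}

The cone of $K_{i-1} \to K_i$ is $Q = \tau_{\geqslant m_i} K_i$. Let $T = \tau_{\leqslant m_i} K$. As $H^{m_i}(X)$ is one-dimensional, there is an exact triangle $K_{i-1} \to T \to \F_p[-m_i]$. The cup product $K_{i-1} \otimes T \to K$ is equivariant for the diagonal action. Its source has cohomology in degrees at most $D_i$, so it factors through $K_i$, and so gives a morphism $K_{i-1} \otimes T \to Q$.

The restriction of this morphism to $K_{i-1} \otimes K_{i-1}$ is zero, because that complex has cohomology in degrees at most $2D_{i-1} < m_i$. So it factors through a morphism $K_{i-1}[-m_i] \to Q$. On cohomology this is multiplication by the class of $S_i$, which is an isomorphism. This proves the claim.

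Let $B_i(t)$ be the total dimension of $\mathbb{H}^{a}(K_i)$ over $a \leqslant t$. The claim gives exact sequences
\[ \mathbb{H}^{a - m_i - 1}(K_{i-1}) \longrightarrow \mathbb{H}^a(K_{i-1}) \longrightarrow \mathbb{H}^a(K_i). \]
Summing over $a \leqslant t$ gives $B_{i-1}(t) \leqslant B_{i-1}(t-1) + B_i(t)$, and so $B_{i-1}(t) \leqslant (t+1) B_i(t)$. Since $B_n$ is bounded, $B_0(t) = O(t^n)$. On the other hand $\F_p$ is a summand of $K_0$, so
\[ B_0(t) \geqslant \sum_{a \leqslant t} \beta(a) = \binom{t+h}{h}. \]
Therefore $h \leqslant n$.
\end{proof}

\subsection{A linear bound for products of spheres.}

The following inequality of VandeBogert and Walker is stated without proof in \cite{vdb}, so we supply one.

\begin{lemma} \label{lemma:vw}
If $E = (\Z/p)^\rho$ acts freely on a product $M$ of $k$ spheres, then $p^\rho \leqslant 2^{(p-1)k}$.
\end{lemma}

\begin{proof}
Write $b(\cdot)$ for the total mod $p$ Betti number. Let $Y = M/E$, and let $Z = M^p/E$ be the quotient by the diagonal action. Both are closed manifolds. Cyclic permutation of the coordinates gives an action of $\Z/p$ on $Z$. Its fixed points are the classes of the points $(x, gx, \ldots, g^{p-1}x)$ with $g \in E$. As $E$ is abelian and acts freely, the fixed set is a disjoint union of $p^\rho$ copies of $Y$. The Smith--Floyd inequality gives $p^\rho \, b(Y) \leqslant b(Z)$.

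Projection to the first coordinate makes $Z$ a bundle over $Y$ with fibre $M^{p-1}$. The monodromy factors through the $p$-group $E$, so the local system $H^*(M^{p-1})$ is an iterated extension of $2^{(p-1)k}$ copies of the constant system $\F_p$. By the Serre spectral sequence, $b(Z) \leqslant 2^{(p-1)k} \, b(Y)$. Dividing by $b(Y)$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} A. Adem and W. Browder, {\it The free rank of symmetry of $(S^n)^k$}, Invent. Math. {\bf 92} (1988).

\bibitem{adu} A. Adem, J. F. Davis and \"O. \"Unl\"u, {\it Fixity and free group actions on products of spheres}, Comment. Math. Helv. {\bf 79} (2004).

\bibitem{as} A. Adem and J. H. Smith, {\it Periodic complexes and group actions}, Ann. of Math. {\bf 154} (2001).

\bibitem{allday} C. Allday, {\it Elementary abelian $p$-group actions on lens spaces}, in Topology Hawaii, World Scientific, 1992.

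\bibitem{ah} C. Allday and S. Halperin, {\it Lie group actions on spaces of finite rank}, Quart. J. Math. Oxford {\bf 29} (1978).

\bibitem{cusick} L. W. Cusick, {\it Elementary abelian $2$-groups that act freely on products of real projective spaces}, Proc. Amer. Math. Soc. {\bf 87} (1983).

\bibitem{hanke} B. Hanke, {\it The stable free rank of symmetry of products of spheres}, Invent. Math. {\bf 178} (2009).

\bibitem{heller} A. Heller, {\it A note on spaces with operators}, Illinois J. Math. {\bf 3} (1959).

\bibitem{huppert} B. Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem{lo} W. L\"uck and B. Oliver, {\it The completion theorem in $K$-theory for proper actions of a discrete group}, Topology {\bf 40} (2001).

\bibitem{maher} J. Maher, {\it Period three actions on lens spaces}, arXiv:math/0311009.

\bibitem{mr} J. Maher and J. H. Rubinstein, {\it Period three actions on the three-sphere}, Geom. Topol. {\bf 7} (2003).

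\bibitem{mt} J. Morgan and G. Tian, {\it Ricci flow and the Poincar\'e conjecture}, Amer. Math. Soc., 2007.

\bibitem{olshanskii} A. Yu. Ol'shanskii, {\it The number of generators and orders of abelian subgroups of finite $p$-groups}, Math. Notes {\bf 23} (1978).

\bibitem{singh} M. Singh, {\it Free $2$-rank of symmetry of products of Milnor manifolds}, arXiv:1309.7475.

\bibitem{uy} \"O. \"Unl\"u and E. Yal\c{c}{\i}n, {\it Fusion systems and constructing free actions on products of spheres}, arXiv:1006.5797.

\bibitem{vdb} K. VandeBogert, {\it Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\end{thebibliography}

\end{document}
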